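# Unique ergodicity and weak mixing on almost every level set of the oscillator–step system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two uncoupled oscillators reflecting from a step have a one-parameter family of genus-two level sets at each sufficiently high energy. For all analytic single-well potentials and all positions of the step, we prove that almost every such level set is uniquely ergodic and weakly mixing, unless it contains periodic orbits that miss the step. The statement fails for $C^\infty$ potentials. The proof rests on a theorem about $C^1$ curves in the stratum $\mathcal H(2)$: under one scalar nondegeneracy condition, almost every flow without saddle connections is uniquely ergodic and has only the obvious eigenvalues.

## 1. Introduction

Let $V_1,V_2\in C^2(\mathbb R)$ satisfy $V_i(0)=0$, $qV_i'(q)>0$ for $q\ne0$, and $V_i(q)\to\infty$ as $|q|\to\infty$. A particle with Hamiltonian $\sum_i(p_i^2/2+V_i(q_i))$ reflects elastically from the step $\{q_1<c_1,\ q_2<c_2\}$, where $c_1c_2\neq0$. Orbits that hit the corner stop. Both partial energies are conserved.

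Put $E_i=V_i(c_i)$ and fix a total energy $E>E_1+E_2$. For $s\in I=(E_1,E-E_2)$, let $M_s$ be the level set with partial energies $(s,E-s)$. Let $a_i$ and $b_i$ be the travel times of oscillator $i$ from $c_i$ to its right and left turning points, and put $\tau_i=a_i+b_i$. Functions with index 1 are evaluated at energy $s$, and those with index 2 at $E-s$. A prime denotes the derivative in the oscillator's own energy.

Call $E$ *resonant* if $\tau_1/\tau_2$ is a rational constant on $I$. In that case write $\tau_i=k_i\tau$ with $k_1,k_2$ coprime positive integers.

### Previous results

Becker, Elliott, Firester, Gonen Cohen, Pnueli and Rom-Kedar [B] proved that the flow on $M_s$ is conjugate to a directional flow in an L-shaped billiard. They conjectured that almost every level set is uniquely ergodic.

Frączek and Rom-Kedar [FR] proved almost-everywhere unique ergodicity for a class of even potentials, analytic away from $0$, that satisfy $VV''/(V')^2\ge1/2$. They analysed resonant harmonic oscillators separately. Their tables are rectilinear polygons star-shaped about the origin, which for a step means $c_1,c_2<0$. Frączek [Fr] allowed non-even analytic potentials and arbitrary rectilinear polygons, but studied resonant orbits rather than ergodicity.

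For general curves of interval exchanges, Minsky and Weiss [MW2] proved almost-everywhere unique ergodicity when the tangent vector pairs positively with *every* invariant measure. Weak mixing is known for almost every translation surface of genus at least two [AF]. Arana-Herrera, Chaika and Forni [ACF] proved it in almost every direction on any *fixed* surface with no affine circle factor. Neither result applies to the family $M_s$, which lies in a null set and along which the table changes. I know of no earlier theorem giving weak mixing on almost every level set at a fixed energy.

### New results

**Theorem A.** *Suppose $V_1,V_2$ are real analytic on $\mathbb R\setminus\{0\}$. For every step and every $E>E_1+E_2$, almost every $s\in I$ satisfies exactly one of the following.*

1. *$M_s$ contains a cylinder of periodic orbits that never touch the step.*
2. *The flow on $M_s$ is minimal, uniquely ergodic and weakly mixing.*

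*If $E$ is not resonant, (1) holds for at most countably many $s$. If $E$ is resonant, (1) holds exactly when $b_1+b_2<\tau$.*

For the step, this removes the evenness, convexity and position hypotheses of [FR] and adds weak mixing. These flows are never mixing [K]. The higher-genus polygons of [FR] are not treated here.

**Theorem B.** *Let $V_1,V_2$ be $C^\infty$ and let $I_0\subset I$ be a compact interval. There are $C^\infty$ potentials of the same class, equal to $V_i$ on $\{V_i\le E_i\}$, for which every $M_s$ with $s\in I_0$ is minimal and not uniquely ergodic.*

Thus the almost-everywhere conjecture of [B] holds at nonresonant energies for analytic potentials, and fails for smooth ones.

Let $\mathcal H$ be the space of unit-area genus-two translation surfaces with one cone point. A marked surface has period classes $x=[dx]$ and $y=[dy]$ in real cohomology $H^1$. Write $H^1_{\mathbb Z}$ for the integral lattice and $\langle\cdot,\cdot\rangle$ for the cup product, so $\langle x,y\rangle=1$.

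Call a surface *regular* if it has no vertical saddle connection. Its vertical flow $\phi$ is then minimal. Call it *uniquely ergodic* if, in addition, area is the only invariant probability measure off the cone point. With $\mathbf e(t)=e^{2\pi it}$, an eigenvalue is a number $\alpha$ such that $f\circ\phi_t=\mathbf e(\alpha t)f$ for some nonzero $f\in L^2$.

**Theorem C.** *Let $s\mapsto X_s$ be a curve in $\mathcal H$ with $C^1$ periods $x_s,y_s$. For almost every $s$ such that $X_s$ is regular and $\langle x_s,\dot x_s\rangle\ne0$, the surface $X_s$ is uniquely ergodic, and its eigenvalues are exactly*
$$\{\langle x_s,n\rangle:\ n\in H^1_{\mathbb Z}\cap\operatorname{span}(x_s,y_s)\}.\tag{1}$$

The nondegeneracy condition tests the tangent vector against area alone, so it can be checked without knowing the invariant measures. Rotating a fixed surface recovers the $\mathcal H(2)$ case of [ACF], without measure rigidity.

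## 2. Preliminaries

Put $g_t=\operatorname{diag}(e^t,e^{-t})$ and $h_u=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$. Let $\sigma(Y)<1$ be the length of the shortest saddle connection of $Y\in\mathcal H$. It is also the length of the shortest noncontractible loop. The sets $\{\sigma\ge\varepsilon\}$ are compact.

The Hodge norm $\|v\|_Y$ is the least $L^2$ norm of a closed form representing $v$. We have
$$|\langle v,w\rangle|\le\|v\|_Y\|w\|_Y,\qquad \|x\|_{g_tY}=e^{-t},\qquad \|y\|_{g_tY}=e^t.$$
An $L$-bi-Lipschitz map changes $\sigma$ and Hodge norms by a factor at most $L$. The symplectic complement $W(Y)$ of $\operatorname{span}(x,y)$ is a plane, constant along $SL_2(\mathbb R)$-orbits. The Hodge-orthogonal projection onto it is
$$\pi n=n-\langle x,n\rangle y-\langle n,y\rangle x.$$

We use four known facts.

**(F1)** (See [M].) A maximal cylinder is *simple* if each boundary component is one saddle connection. Its complement is then a flat torus slit along an embedded segment, whose holonomy is that of the core curve. Every $Y\in\mathcal H$ has a simple cylinder. A non-simple maximal cylinder either fills $Y$, or its complement is a parallel simple cylinder of smaller circumference.

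**(F2)** [Vo] There is a constant $C$ such that every $Y\in\mathcal H$ has a cylinder of circumference at most $C$ and area at least $1/C$.

**(F3)** [MW1] There are $C,\beta_0,\rho_0>0$ with the following property. Let $J$ be an interval and $0<\rho\le\rho_0$. If every saddle connection has length at least $\rho$ on $h_uY$ for some $u\in J$, then for all $\varepsilon>0$,
$$|\{u\in J:\sigma(h_uY)<\varepsilon\}|\le C(\varepsilon/\rho)^{\beta_0}|J|.$$

**(F4)** [CM] A genus-two translation surface that is not a Veech surface has uncountably many minimal directions that are not uniquely ergodic.

In proving Theorem C, we restrict to a compact interval and reparametrize so that
$$\langle x_s,\dot x_s\rangle=1.\tag{2}$$
Exceptional sets are measured by outer measure. Almost every point of an arbitrary set has outer density one, so no measurable selections are needed.

## 3. Unique ergodicity

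We describe non-uniquely ergodic surfaces by sequences of splittings, as used in [M, CM]. We then show that this description cannot persist near a density point.

### 3.1. The successor of a simple cylinder

Let $X$ be regular. For a maximal cylinder $C$, orient its core $\gamma$ so that $x(\gamma)>0$, and put
$$\ell=x(\gamma),\qquad\eta=|y(\gamma)|,\qquad H=\operatorname{area}(C)/\ell .$$
A vertical orbit crosses $C$ in time $H$, and $\ell H\le1$.

Suppose $C$ is simple, with complementary slit torus $\mathbb T$. The height function $\hat y=y-(y(\gamma)/\ell)x$ makes the slit horizontal without changing the vertical flow. In each of the strips $0\le\pm x\le\ell$, take the lattice vector of $\mathbb T$ of least positive height. Call these vectors $v_1,v_2$, with heights $r_1\le r_2$, and put $\xi_i=|x(v_i)|$.

Regularity gives $0<\xi_i<\ell$. Also $\xi_1+\xi_2>\ell$, since otherwise $v_2-v_1$ contradicts the choice of $v_2$ or the embeddedness of the slit. As in the three-gap theorem, the return times to the slit in $\mathbb T$ are $r_1$, $r_2$ and $r_1+r_2$, on intervals of lengths $\ell-\xi_1$, $\ell-\xi_2$ and $\xi_1+\xi_2-\ell$. Hence
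$$\operatorname{area}\mathbb T=\xi_1r_2+\xi_2r_1>\ell r_1.\tag{3}$$

The closed geodesics of $\mathbb T$ parallel to $v_1$ that miss the slit therefore fill a simple cylinder $C'$ of area $\operatorname{area}\mathbb T-\ell r_1$. We call it the *successor* of $C$. In this section, primes denote data of the successor. Thus
$$\gamma'=\pm v_1,\qquad\eta'\le\eta+r_1,\qquad r_2-r_1\le H'\le r_2.\tag{4}$$

Choose a saddle connection $\delta$ crossing $C$ with $\hat y(\delta)=H$ and $|x(\delta)|\le\ell$. The torus $\mathbb T'$ complementary to $C'$ consists of $C$ and the parallelogram spanned by $\gamma$ and $v_1$. It has the positive basis $\gamma$, $\zeta=\delta+v_1$. The pairs $(\gamma,\zeta)$ and $(\gamma',\delta')$ form a symplectic basis of homology.

### 3.2. Separation of scales

**Lemma 1.** *Let $X$ be regular and not uniquely ergodic. Then $X$ has a sequence of simple cylinders with*
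$$H\to\infty,\qquad\eta=o(H).\tag{5}$$
*Every such sequence satisfies $r_1=o(H)$ and $H=o(r_2)$. In particular $H=o(H')$, and the successors also satisfy (5).*

*Proof.* A long vertical segment spends only a fraction $O(\varepsilon)$ of its time within $\varepsilon$ of the cone point. So the invariant probability measures form a compact set containing all limits of empirical measures. Choose a continuous function $q$ whose integrals against these measures fill exactly $[0,1]$. Some orbits have average $0$, some have average $1$, and the average over any segment of length $L\to\infty$ lies in $[-o(1),1+o(1)]$.

Call a sequence of families of vertical segments *coherent* if the lengths tend uniformly to infinity and, within each family, the averages of $q$ differ by $o(1)$. We use the following principle.

$(*)$ *Disjoint segments from coherent families cannot occupy a fixed positive fraction of every infinite orbit.*

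Indeed, suppose the fraction is at least $c>0$ and the common average is $m+o(1)$, with $m\in[0,1]$. Then all orbit averages lie within $o(1)$ of $[cm,\ cm+1-c]$, which is impossible.

We first consider maximal cylinders satisfying either (5) or
$$H\to\infty,\qquad\eta=O(H),\qquad\inf\operatorname{area}(C)>0.\tag{6}$$
We pass to subsequences when arguing by contradiction.

*The crossings of $C$ are coherent.* Two crossings differ by a horizontal displacement at most $\ell\to0$ and a time shift at most $\eta$. This settles case (5).

In the remaining case we may assume $\eta\asymp H$. Lift $C$ to a strip. Its horizontal width $\ell H/\eta$ tends to zero, so $q=Q(y)+o(1)$ there, with $Q$ bounded and $\eta$-periodic. Put $L=H/3$ and $A(y)=L^{-1}\int_y^{y+L}Q$. By the mean ergodic theorem, the time-$L$ average $q_L$ satisfies $\sup_t\|q_L\circ\phi_t-q_L\|_1\to0$. Integrating over the lowest third of $C$ gives
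$$\sup_{0\le t\le L}\ \frac1\eta\int_0^\eta|A(y+t)-A(y)|\,dy\to0.$$
The functions $u\mapsto A(\eta u)$ are uniformly Lipschitz, so all their limits are constant. Coherence follows.

*If $C$ is simple, then $H+r_1=o(r_2)$.* Consecutive crossings of $C$ are separated by time at most $2r_2$, so $(*)$ gives $H=o(r_2)$. Suppose $r_1\ge cr_2$. Then $\eta=o(r_1)$, so the segments of length $r_1$ leaving the slit are coherent, again by comparing translates. This contradicts $(*)$. By (4), the successors now satisfy (5), and $H'\sim r_2$.

*Under (5), also $r_1=o(H)$.* Suppose $r_1\ge cH$. The segments of length $r_1$ leaving the slit then have, up to $o(1)$, the same average as the saddle connection $v_1$. So do the crossings of $C'$, because $C'$ has width tending to zero and a crossing winds around it a number of times tending to infinity. Each passage through $C$ and then $\mathbb T$ either lasts $H+r_1$, or contains a crossing of $C'$ and lasts $(1+o(1))H'$. This contradicts $(*)$.

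*Existence.* Applying (F2) to $g_jX$ gives cylinders satisfying (6). By $(*)$, they eventually do not fill $X$. If they are simple, their successors satisfy (5). Otherwise, by (F1), the complement is a simple cylinder $D$ with $\eta_D\le\eta$. Each crossing of $D$ is followed by one of $C$, so $(*)$ gives $H=o(H_D)$. Thus $D$ satisfies (5). ∎

### 3.3. The density argument

**Proposition 2.** *Under (2), almost every regular $X_s$ is uniquely ergodic.*

*Proof.* Let $F$ be the set of regular parameters that are not uniquely ergodic. Let $F_N$ consist of those $s\in F$ for which every simple cylinder with $H\ge N$ and $\eta\le H/N$ has $r_2>10^7r_1$. By Lemma 1, $F=\bigcup_NF_N$. Suppose some $F_N$ has an outer density point $s_0\in F_N$, and take cylinders of $X_{s_0}$ satisfying (5).

**Step 1: a torus whose slope moves.** At $s_0$, put
$$\kappa(C)=x(\gamma)\dot x(\delta)-x(\delta)\dot x(\gamma),\qquad
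\kappa(\mathbb T')=x(\gamma)\dot x(\zeta)-x(\zeta)\dot x(\gamma).$$
By (2), $\kappa(\mathbb T')+\kappa(C')=1$. The periods of a loop of length $L$ have derivatives $O(L)$. Hence Lemma 1 gives
$$\kappa(\mathbb T')-\kappa(C)=O\big(\ell(\ell+\eta+r_1)\big)=o(\ell H)=o(1).$$
Applying this to $C'$ gives $\kappa(\mathbb T')+\kappa(\mathbb T'')=1+o(1)$. After passing to a subsequence, and replacing $C$ by $C'$ if necessary, we may assume $\kappa(\mathbb T')\ge1/3$.

Since $\kappa(\mathbb T')=O(\ell H)$, we get $\ell H\asymp1$. Therefore
$$\lambda:=\ell'/\ell=O(H/H')\to0.$$

**Step 2: the splitting persists.** Let $J=\{s:|s-s_0|\le200\,\ell\ell'\}$. The classes $\gamma,\zeta,\gamma',\delta'$ have representatives of lengths $o(H)$, $O(H)$, $o(H)$, $O(H')$. Uniformly on $J$, their periods are therefore
$$\begin{aligned}
\gamma&:\ (\ell+o(\ell),\ o(H)),&\qquad \zeta&:\ (x_{s_0}(\zeta)+o(\ell),\ H+o(H)),\\
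\gamma'&:\ (\ell'+o(\ell'),\ o(H)),& \delta'&:\ (O(\ell'H'/H),\ H'+o(H')),
\end{aligned}$$
where $|x_{s_0}(\zeta)|\le2\ell$. The two pairs span areas $(1+o(1))\ell H$ and $(1+o(1))\ell'H'$.

After rescaling by $\operatorname{diag}(1/\ell,1/H)$, the first pair generates a lattice in a fixed compact set, while $\gamma'$ tends to zero. So the slit stays embedded. Gluing the torus and the cylinder gives a continuous path of marked surfaces through $X_{s_0}$ with the same periods as $X_s$. Periods are local coordinates, so this path is $X_s$. Thus $C'$ persists on $J$ and satisfies (5) uniformly there.

**Step 3: the slope is usually well behaved.** Put $\theta(s)=x_s(\zeta)/x_s(\gamma)$. On $J$, the numbers $\dot x_s(\gamma)$ and $\dot x_s(\zeta)$ vary by $o(H)$, so
$$\dot\theta=(\kappa(\mathbb T')+o(1))/\ell^2 .$$
Thus $\theta$ maps $J$, with distortion $1+o(1)$, onto an interval $\Theta$ of length at least $100\lambda$. For $A\le2\lambda$ we have
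$$\big|\{\theta\in\Theta:\operatorname{dist}(m\theta,\mathbb Z)\le A\text{ for some }1\le m\le B\}\big|\le4A+80AB|\Theta|.$$
Indeed, at most $1+20Y^2|\Theta|$ reduced fractions with denominator in $[Y,2Y)$ lie within $A$ of $\Theta$. Each contributes at most $2A/Y$. Now sum over dyadic $Y\le B$.

Take $\varepsilon=10^{-3}$ and use the pairs $(A,B)=(2\lambda,\varepsilon/\lambda)$ and $(\varepsilon\lambda,2/\lambda)$. The two exceptional sets cover at most $0.44|\Theta|$, so at least half of $J$ avoids both.

For a regular $s$ in this half, write the first return vector of $\mathbb T'$ as $v_1'=m\zeta-p\gamma$. Then $|m\theta-p|\le2\lambda$, $m\ge1$, and $r_1'=(1+o(1))mH$. Avoiding the first set gives $m>\varepsilon/\lambda$. By (3), $m\le2/\lambda$, so avoiding the second gives $\xi_1'\ge(1-o(1))\varepsilon\lambda\ell$. By (3) again, $r_2'\le(1+o(1))H/(\varepsilon\lambda)$.

Hence $r_2'/r_1'\le(1+o(1))10^6$, and $s\notin F_N$. This contradicts the choice of $s_0$. ∎

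## 4. A norm that expands on average

The next lemma combines a drift inequality in the style of Eskin–Masur [EM] with the genus-two case of Forni's variational formula [Fo].

**Lemma 3.** *There are $\beta,c\in(0,1)$ and $C>0$ such that the norm $N_Y(v)=\sigma(Y)^c\|v\|_Y$ satisfies the following. For all $Y\in\mathcal H$, $T\ge0$ and $0\ne w\in W(Y)$,*
$$\int_0^1\sigma(g_Th_uY)^{-\beta}du\le Ce^{-\beta T}\sigma(Y)^{-\beta}+C,\tag{7}$$
$$\int_0^1\log\frac{N_{g_Th_uY}(w)}{N_Y(w)}\,du\ge cT-C.\tag{8}$$

*Proof.* The surfaces $g_Th_uY=h_{ue^{2T}}g_TY$ form a horocycle arc. Every saddle connection has length at least $e^T\sigma(Y)/3$ at one of its endpoints. Integrating (F3), with $\beta<\beta_0$, gives (7). For $D=-\log\sigma$, Jensen's inequality then gives
$$\int_0^1D(g_Th_uY)\,du\le(D(Y)-T)_++C.\tag{9}$$

Put $z=u+ie^{-2t}$. The holomorphic forms on $g_th_uY$ depend holomorphically on $z$. Their classes are spanned by $x+zy$ and a line in $W(Y)\otimes\mathbb C$. Choose $w^*\in W(Y)$ with $\langle w^*,w\rangle=1$, and write this line as $\mathbb C(w^*+\Omega(z)w)$. Then $\Omega$ is a holomorphic self-map of the upper half-plane, and
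$$\psi(t,u):=\log\|w\|_{g_th_uY}=-\tfrac12\log\operatorname{Im}\Omega(z).$$

Let $\Lambda=|\Omega'|\operatorname{Im}z/\operatorname{Im}\Omega\le1$ be the hyperbolic norm of the derivative. It is independent of the choices and defines a continuous function on $\mathcal H$. Direct differentiation gives
$$(\partial_t^2+2\partial_t+4e^{-4t}\partial_u^2)\psi=2\Lambda^2,\qquad|\partial_t\psi|\le1,\qquad|\partial_u\psi|\le e^{2t}/2 .$$
Integrating, we obtain
$$\int_0^1\psi(T,u)\,du-\psi(0,0)\ge\int_0^T\!\!\int_0^1\Lambda^2(g_th_uY)\,du\,dt-C.\tag{10}$$

The function $\Lambda$ cannot vanish on a horocycle arc. If it did, $\Omega$ would be constant, and so would the Hodge norm on $W$ along the $SL_2(\mathbb R)$-orbit. The Poincaré dual of any cylinder core has arbitrarily small Hodge norm along that orbit, so it would lie in $\operatorname{span}(x,y)$. But a simple cylinder and its successor have independent, disjoint cores. Their duals cannot both lie in a symplectic plane.

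Consequently $\int_0^1\Lambda^2(h_rZ)\,dr$ has a positive lower bound for $Z$ in any compact set. By (9), for $t\ge D(Y)+1$ the surface $g_th_uY$ lies in a fixed compact set for at least half of the $u\in[0,1]$. Averaging over unit subarcs gives $\int_0^1\Lambda^2(g_th_uY)\,du\ge c$ for these $t$, with $c\in(0,1)$ universal.

The right side of (10) is thus at least $c(T-D(Y))_+-C$. By (9), the left side of (8) is at least
$$c(T-D(Y))_+-c(D(Y)-T)_++cD(Y)-C=cT-C.\qquad∎$$

## 5. Comparison maps and eigenfunctions

### 5.1. The curve follows horocycles

We use a duality argument going back to Sullivan [S]; compare [MW2].

**Lemma 4.** *Let $X$ be uniquely ergodic, $w\in W(X)$ and $\varepsilon>0$. Then $w$ is represented by a smooth closed form $p\,dx+q\,dy$, vanishing near the cone point, with $\sup|q|<\varepsilon$. If $w\ne0$, then $e^t\|w\|_{g_tX}\to\infty$.*

*Proof.* Let $X^\circ$ be the complement of the cone point. Start with any representative compactly supported in $X^\circ$. Then $\int q=\langle x,w\rangle=0$.

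A finite signed measure on $X^\circ$ that annihilates $\partial_yf$ for all $f\in C_c^\infty(X^\circ)$ is locally invariant, as are its positive and negative parts. These give no mass to separatrices, which have infinite length. So they are multiples of area, and the measure annihilates $q$. By Hahn–Banach, $q$ is a uniform limit of functions $\partial_yf$. Subtracting $df$ proves the first claim.

It follows that $\|w^*\|_{g_tX}=o(e^t)$ for every $w^*\in W(X)$. Choosing $\langle w^*,w\rangle=1$ proves the second. ∎

**Lemma 5.** *Assume (2). Let $T>0$ and let $X_{s_*}$ be uniquely ergodic. The surfaces $X_s$, for $s$ in an open interval $U\ni s_*$, can be realized on one underlying surface so that:*

*(a) the identity $X_s\to X_{s'}$ has derivative $\mathrm{Id}+O(|s-s'|)$ in flat coordinates;*

*(b) for all large $t$ and all $s,\ s'=s+ue^{-2t}$ in $U$ with $|u|\le1$, the identity maps*
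$$g_tX_s\to g_tX_{s'},\qquad g_Th_ug_tX_s\to g_{t+T}X_{s'}$$
*are $2$-bi-Lipschitz.*

*Proof.* On $X_{s_*}$, represent $x_{s_*},y_{s_*}$ by $dx,dy$, and represent a basis of $W$ as in Lemma 4. Extend linearly to $H^1$. For $s$ near $s_*$, the forms representing $x_s,y_s$ define a translation structure, which is $X_s$ because periods are local coordinates. Let $A_s$ be their coefficient matrix. It is $C^1$ in $s$, uniformly on the surface, and $A_{s_*}=\mathrm{Id}$.

By (2), $\dot x_{s_*}\in y_{s_*}+\mathbb Rx_{s_*}+W$. Hence, for $U$ small,
$$A_{s'}A_s^{-1}=\mathrm{Id}+(s'-s)M,$$
with $M$ bounded and $M_{12}=1+O(\varepsilon)$. This proves (a). Conjugating by $g_t$ gives $h_u+O(\varepsilon)+O(e^{-2t}\|M\|)$. Since $\|h_{\pm1}\|<2$, part (b) follows on choosing $\varepsilon$ small in terms of $T$, and then $t$ large. ∎

### 5.2. Eigenvalues are Hölder in the parameter

**Lemma 6.** *Let $U$ be as in Lemma 5 and $K\subset U$. For each $s\in K$, let $f_s$ be an eigenfunction of modulus one with eigenvalue $\alpha(s)$. For every $\varepsilon>0$, the set $K$ is a countable union of sets on which*
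$$|\alpha(s)-\alpha(s')|\le\varepsilon|s-s'|^{1/2}.$$

*Proof.* The area forms are uniformly comparable. Fix a small $\theta>0$. By separability, we may restrict to parameters with $\|f_s-\Phi\|_1\le\theta^2$ for one continuous function $\Phi$ with $|\Phi|\le1$. We may further restrict to a set of arbitrarily small diameter.

Put $d=|s-s'|$ and $L=\theta d^{-1/2}$. In the flat coordinates of $X_s$, the two vertical vector fields differ by at most $Cd$. So the two orbits of a point stay within $CdL$ of each other up to time $L$, unless the first passes within $2CdL$ of the cone point. The exceptional points have area $O(dL^2)=O(\theta^2)$.

Since $dL\to0$ as $d\to0$, uniform continuity of $\Phi$ gives, for small $d$,
$$\|f_s\circ\phi^s_t-f_{s'}\circ\phi_t^{s'}\|_1=O(\theta^2)\qquad(0\le t\le L).$$
Thus $|\mathbf e((\alpha(s)-\alpha(s'))t)-1|=O(\theta^2)$ throughout $[0,L]$. This forces $|\alpha(s)-\alpha(s')|=O(\theta^2/L)=O(\theta d^{1/2})$. ∎

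### 5.3. A refinement of Veech's criterion

The first conclusion below is Veech's criterion [Ve]. The second says that the component in $W$ controls the most expanded component.

**Lemma 7.** *For every compact $\mathcal K\subset\mathcal H$ there is $C_{\mathcal K}$ with the following property. Suppose $X$ has an eigenfunction $f$ of modulus one with eigenvalue $\alpha$. For all large $t$ with $g_tX\in\mathcal K$ there is $n_t\in H^1_{\mathbb Z}$ such that*
$$\|\alpha y-n_t\|_{g_tX}\to0,\qquad e^t|\alpha-\langle x,n_t\rangle|\le C_{\mathcal K}\|\pi n_t\|_{g_tX}.\tag{11}$$

*Proof.* Work on $Y=g_tX$, with coordinates $\tilde x=e^tx$ and $\tilde y=e^{-t}y$. Constants depend only on $\mathcal K$. Let $\varrho$ be the largest $L^1$ change of $f$ under the horizontal flow of $Y$ for times at most $1$. Strong continuity of the horizontal flow of $X$ gives $\varrho\to0$.

By compactness, integral homology has a basis of loops made of boundedly many horizontal and vertical segments of length at most $1$, staying a definite distance from the cone point. We may also require the Hodge norm to be comparable to the largest period on this basis.

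Translate such a loop $\gamma$ by the vectors in a small fixed disc. Use the eigenfunction equation on the vertical sides and integrate over the disc. This gives $|\mathbf e(\alpha y(\gamma))-1|=O(\varrho)$. Hence $\|\alpha y-n\|_Y=O(\varrho)$ for some $n\in H^1_{\mathbb Z}$.

Write
$$\alpha y-n=a\tilde y+b\tilde x-\pi n,\qquad a=e^t(\alpha-\langle x,n\rangle).$$
By compactness, $\pi n$ has a closed representative $\omega$ with $\sup|\omega|\le C_0\|\pi n\|_Y$. Put $\vartheta=a\,d\tilde y+b\,d\tilde x-\omega$, so that $\sup|\vartheta|=O(\varrho)$. The form $\alpha\,dy-\vartheta$ has integral periods, and hence a primitive $G:Y\to\mathbb R/\mathbb Z$. Along a vertical segment, the function $F=f\,\mathbf e(-G)$ is multiplied by $\mathbf e(\int\vartheta)$.

Thus $F$ changes by $O(\varrho)$ in $L^1$ under both coordinate flows for times at most $1$. On any embedded coordinate square of definite size, $F$ is therefore $O(\varrho)$-close in $L^1$ to its mean. By compactness, boundedly many such squares, connected through overlaps of definite area, cover area at least $0.99$. For large $t$, it follows that $F$ is within $0.03$ of a constant in $L^1(Y)$. Hence $\|F\circ\phi_r-F\|_1\le0.06$ for every $r$.

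Suppose $|a|>2C_0\|\pi n\|_Y$ and take $r=1/(2|a|)$. Along every vertical segment of length $r$ in $Y$, we have $|\int\vartheta|\in[1/4,3/4]$. Then $|F\circ\phi_r-F|\ge\sqrt2$ almost everywhere, a contradiction. ∎

## 6. Proof of Theorem C

If $n=\alpha y+\alpha' x$ is integral, a primitive of $\alpha\,dy+\alpha'dx$ gives an eigenfunction with eigenvalue $\alpha=\langle x,n\rangle$. By Proposition 2, it remains to exclude other eigenvalues. As in [AF, CF, ACF], we play expansion in $W$ against Veech's criterion.

Let $K$ be the set of uniquely ergodic parameters that have an eigenvalue $\alpha(s)$ outside (1). By ergodicity, the eigenfunctions may be taken of modulus one. Suppose $K$ has positive outer measure.

Fix a large universal $T$ with $e^{2T}\in\mathbb N$. By a countable covering, we may assume $K\subset U$, with $U$ as in Lemma 5. Write $\pi_s$ for the projection onto $W(X_s)$.

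**Step 1: recurrence.** Let $J\subset U$ be an interval of length $e^{-2t_0}$, with $t_0$ large, and give it normalized Lebesgue measure. Put $t_k=t_0+kT$. Let $\mathcal F_k$ be the partition of $J$ into intervals of length $e^{-2t_k}$, let $s_k$ be the left endpoint of the interval containing $s$, and put $Y_k=g_{t_k}X_{s_k}$.

Given $\mathcal F_k$, the variable $u=e^{2t_k}(s-s_k)$ is uniform on $[0,1]$. By Lemma 5, $Y_{k+1}$ is $4$-bi-Lipschitz to $g_Th_uY_k$. For $Z_k=\sigma(Y_k)^{-\beta}$ and $T$ large, (7) gives
$$\mathbb E[Z_{k+1}\mid\mathcal F_k]\le Z_k/4+b_0,$$
with $b_0$ universal. Let $\mathcal K=\{\sigma^{-\beta}\le4b_0\}$. Outside $\mathcal K$, the conditional expectation is at most $Z_k/2$. Hence $Y_k$ returns to $\mathcal K$ infinitely often, almost surely. If $k$ is a return and $k'$ is the next one, Markov's inequality gives
$$\mathbb P(k'-k>m\mid\mathcal F_k)\le2^{1-m}\qquad(m\in\mathbb R).\tag{12}$$
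At a return, $g_{t_k}X_s$ lies in a fixed larger compact set $\mathcal K'$. On $\mathcal K'$, nonzero integral classes have Hodge norm bounded below.

**Step 2: one integral class for a whole interval.** Fix a small $\varepsilon>0$. Constants $C$ below may depend on $U$ and $T$, but not on $\varepsilon$ or $t_0$. Shrink $K$, keeping positive outer measure, so that:

- $\alpha$ is bounded and satisfies the inequality of Lemma 6;
- beyond a common time, Lemma 7 for $\mathcal K'$ provides classes $n(s,t)$ satisfying (11), with the first norm at most $\varepsilon$.

Take a recurrent outer density point of $K$, and restart the process on its partition interval at a late return. We may thus assume that $Y_0\in\mathcal K$, that $t_0$ is as large as we wish, and that $K\cap J$ has outer measure greater than $|J|/2$.

Pick $\bar s\in K\cap J$ and put $n=n(\bar s,t_0)$. For $s\in K\cap J$, Lemmas 5 and 6 give
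$$\|\alpha(s)y_s-n\|_{g_{t_0}X_s}\le3\varepsilon+Ce^{-t_0}\sup|\alpha|\le4\varepsilon.$$
By discreteness, $n(s,t_0)=n$ for all $s\in K\cap J$.

In a fixed norm on $H^1$, we have $|n|\le C\varepsilon e^{t_0}$ once $t_0$ is large. Put $\varepsilon_k=\varepsilon e^{-kT}$ and $w_k=\pi_{s_k}n$. Since $\pi_s$ is Lipschitz in $s$,
$$\|\pi_sn-w_k\|_{Y_k}\le Ce^{t_k}e^{-2t_k}|n|\le C\varepsilon_k\qquad(s\in J).\tag{13}$$

Put $N_k=N_{Y_k}(w_k)$ and $G_{k+1}=N_{Y_{k+1}}(w_k)/N_k$, taking $G_{k+1}=e^2$ if $w_k=0$. The variables $\log G_k$ are uniformly bounded. For $T$ large, (8) and (13) give
$$\mathbb E[\log G_{k+1}\mid\mathcal F_k]\ge2,\qquad|N_{k+1}-G_{k+1}N_k|\le C\sigma(Y_k)^c\varepsilon_k.\tag{14}$$

**Step 3: $N_k\to\infty$ for almost every $s\in K\cap J$.** For $s\in K\cap J$ we have $\pi_sn\ne0$, since otherwise (11) would place $\alpha(s)$ in (1). Lemma 4 and (13) then give $\|w_k\|_{Y_k}/\varepsilon_k\to\infty$. So the error in (14) is $o(N_k)$. The strong law for bounded martingale differences gives
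$$\liminf_k\frac1k\sum_{j\le k}\log G_j\ge2$$
almost surely, and the claim follows.

**Step 4: long excursions are unlikely while $N_k$ is small.** Put
$$\nu=\min\{k:N_k>\varepsilon^{1/3}\},\qquad R_k=N_k+\varepsilon_k,\qquad\delta=\frac{\log2}{2T}.$$
We have $N_0\le C\varepsilon$, so $\nu>0$. By (14), $N_{\min(k,\nu)}\le C\varepsilon^{1/3}$. Jensen's inequality and subadditivity of $t^\delta$ give
$$\mathbb E[N_{k+1}^\delta\mid\mathcal F_k]\ge(1+2\delta)N_k^\delta-C\varepsilon_k^\delta .$$
Multiplying by $\mathbf 1_{k<\nu}$ and telescoping, we get
$$\mathbb E\sum_{k<\nu}R_k^\delta\le C\varepsilon^{\delta/3}.$$

Let $\mathcal B$ be the event that some return $k<\nu$ has next return $k'$ with $e^{(k'-k)T}>R_k^{-1/2}$. By (12), this has conditional probability at most $2R_k^\delta$ at each return. Hence $\mathbb P(\mathcal B)\le C\varepsilon^{\delta/3}<1/2$ for small $\varepsilon$.

**Step 5: $\nu=\infty$ on $(K\cap J)\setminus\mathcal B$.** Fix $s$ in this set. We show by induction that every return $k$ satisfies $k<\nu$ and $n(s,t_k)=n$. This holds for $k=0$. Assume it for a return $k$, and use the orthogonal decomposition
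$$v:=\alpha(s)y_s-n=ay_s+bx_s-\pi_sn.$$

At time $t_k$, the norm of $v$ is at most $\varepsilon$, so $R_k\le C\varepsilon$. By (13), the norm of $\pi_sn$ is at most $CR_k$. By (11), so is the norm of $ay_s$. As time increases, these two norms grow at exponential rate at most one, while the norm of $bx_s$ decreases. Since $s\notin\mathcal B$,
$$\|v\|_{g_tX_s}\le\varepsilon+CR_k^{1/2}\le C\varepsilon^{1/2}\qquad(t_k\le t\le t_{k'}).$$
For small $\varepsilon$, (13) gives $N_j\le\varepsilon^{1/3}$ for $k\le j\le k'$, so $k'<\nu$. Discreteness gives $n(s,t_{k'})=n$. This completes the induction.

By Steps 3 and 5, $K\cap J$ is contained in $\mathcal B$ up to a null set. Its outer measure is therefore less than $|J|/2$, contradicting Step 2. ∎

## 7. The step system

### 7.1. The curve of surfaces

Use the conjugacy of [B], dividing each angle variable by its frequency. It identifies the flow on $M_s$, preserving time, with the flow $\dot u_1=\dot u_2=1$ on the following surface. Take the torus $\mathbb R^2/(2\tau_1\mathbb Z\times2\tau_2\mathbb Z)$, remove a $2b_1\times2b_2$ rectangle, and glue opposite sides of the hole. The four corners form one cone point of angle $6\pi$. The area is $A=4(\tau_1\tau_2-b_1b_2)$.

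The coordinates $x=(u_1-u_2)/A$ and $y=u_2$ give a surface $X_s\in\mathcal H$ on which the flow is vertical. The two torus loops and the two sides of the hole form orthogonal pairs with intersection numbers $1$ and $-1$. Computing in this basis,
$$\langle x_s,\dot x_s\rangle=\frac{4\Delta(s)}{A^2},\qquad\Delta=\tau_1'\tau_2+\tau_1\tau_2'-b_1'b_2-b_1b_2'.$$

To check differentiability, let $\rho(v)=|dq/dV_i|$ on either branch of $V_i$. At energy $e$, the time from the potential level $v_0\in(0,e)$ to the turning point is
$$\int_{v_0}^e\frac{\rho(v)\,dv}{\sqrt{2(e-v)}}=\sqrt{2(e-v_0)}\int_0^1\rho\big(e-(e-v_0)r^2\big)\,dr.\tag{15}$$
The time spent in $\{V_i\le v_0\}$ is analytic for $e>v_0$. So $\tau_i$ is $C^1$ on $(0,\infty)$, and $a_i,b_i$ are $C^1$ on $(E_i,\infty)$. They are analytic if $V_i$ is analytic away from $0$.

A class $\alpha_1[du_1]+\alpha_2[du_2]$ is integral exactly when $2\alpha_i\tau_i,\,2\alpha_ib_i\in\mathbb Z$ for $i=1,2$. Its eigenvalue is $\alpha_1+\alpha_2$. Theorem C therefore gives the following.

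**Corollary 8.** *Let the potentials be $C^2$. For almost every $s$ with $\Delta(s)\ne0$ and no orbit from the corner to the corner, the flow on $M_s$ is uniquely ergodic. For almost every such $s$, it is weakly mixing if and only if $b_1/\tau_1$ and $b_2/\tau_2$ are both irrational.*

### 7.2. Proof of Theorem A

As in [FR, Fr], we use the singularities of the travel times at the ends of $I$. Taking $v_0=E_i$ in (15) shows that $|b_i'(e)|\to\infty$ as $e\downarrow E_i$. Thus, as $s\downarrow E_1$, the derivative $b_1'$ blows up, while $\tau_1',\tau_2',b_2'$ stay bounded and $b_2$ has a positive limit. The symmetric statement holds at the other end.

Hence $\Delta\not\equiv0$, and neither ratio $b_i/\tau_i$ is constant. By analyticity, outside a countable set $\Delta\ne0$ and both ratios are irrational.

Alternative (1) requires $\tau_1/\tau_2\in\mathbb Q$, which holds only countably often if $E$ is not resonant. If $E$ is resonant, the closed orbits of the system without the step are labelled by $u_1-u_2\bmod2\tau$. Those meeting the open hole form the image of an open interval of length $2(b_1+b_2)$. So (1) holds exactly when $b_1+b_2<\tau$. The equality $b_1+b_2=\tau$ holds only countably often, again because $b_1'$ blows up.

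By Corollary 8, it remains to prove that, outside a countable set, an orbit from the corner to the corner forces resonance and $b_1+b_2\le\tau$.

Along such an orbit, let $q_i$ make $m_i$ excursions to the right of $c_i$ and $n_i$ to the left. Computing the duration in two ways gives
$$m_1\tau_1+(n_1-m_1)b_1=m_2\tau_2+(n_2-m_2)b_2 .$$
Outside a countable set of $s$, any such integer relation that holds at $s$ holds identically. The endpoint singularities then force $m_i=n_i$ for both $i$. Thus $E$ is resonant, and the duration is a common multiple of the two periods.

Let $j_i$ be the number of impacts with the wall $q_i=c_i$. Two left excursions are never consecutive, and two consecutive right excursions correspond to an impact. Therefore
$$m_i-n_i=j_i+1-l_i,$$
where $l_i\in\{0,1,2\}$ counts the ends of the orbit at which $q_i$ is on a left excursion. The orbit stays outside the step, so $l_1+l_2\le2$. Summing over $i$ gives $j_1=j_2=0$. The orbit is thus a closed orbit of the system without the step, and it misses the open hole. Hence $b_1+b_2\le\tau$. ∎

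### 7.3. Proof of Theorem B

Take a surface as in §7.1 with $b_1/\tau_1$ transcendental. It is not a Veech surface, since parallel saddle connections on a Veech surface have algebraic length ratios. By (F4), it has a direction without saddle connections that is not uniquely ergodic. Reflecting and rescaling the axes turns this direction into $(1,1)$.

We obtain positive numbers $a_i^*,b_i^*$ for which the flow of §7.1 is minimal and not uniquely ergodic. The same holds for every common multiple of these four numbers. It therefore suffices to make each travel time equal to any sufficiently large prescribed constant $L$ on a given energy interval $[e_1,e_2]\subset(E_i,\infty)$.

Fix $e_0\in(E_i,e_1)$. Changing the right branch of $V_i$ above level $e_0$ affects only $a_i$, and changing the left branch affects only $b_i$. We treat $a_i$; the other case is identical.

For a smooth function $F$ vanishing on $(-\infty,e_0]$, put
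$$(\mathcal RF)(v)=\frac{\sqrt2}{\pi}\int_{e_0}^v\frac{F'(w)}{\sqrt{v-w}}\,dw ,$$
extended by zero for $v\le e_0$. This function is smooth. By Abel's inversion formula and (15), adding it to $\rho$ adds $F$ to $a_i$.

Choose a smooth function $\chi$ with $\chi=0$ below $e_0$, $\chi'>0$ on $(e_0,e_1)$, and $\chi=1$ above $e_1$. The density
$$\tilde\rho=\rho+L\,\mathcal R\chi-\mathcal R(\chi a_i)$$
gives travel time $L$ on $[e_1,e_2]$. The function $\rho-\mathcal R(\chi a_i)$ is positive near $e_0$, and $\mathcal R\chi>0$ on $(e_0,e_2]$. So $\tilde\rho>0$ on $[e_0,e_2]$ for all large $L$.

Extend $\tilde\rho$ beyond $e_2$ as a smooth positive function that is eventually constant. Integrating and inverting gives the required branch of the potential. ∎
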